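\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\I}{\mathbb{I}}
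\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{The Fredholm determinant of isomonodromy on a torus:\\ a proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Del Monte, Desiraju and Gavrylenko that expresses the tau function of a $GL(N,\CC)$ Fuchsian system on an $n$-punctured torus through a Fredholm determinant of Plemelj operators. In the Fourier basis the times only rescale the rows and columns of the operator, so that only the diagonal of its resolvent is needed. We obtain this diagonal from a difference equation with constant coefficients. In the resulting sum, an arithmetic progression gives the Hamiltonians and Jacobi's triple product gives the theta functions.
\end{abstract}

\section{Introduction}

An isomonodromic tau function \cite{JMU} is specified by its logarithmic derivatives, the Hamiltonians, and it is a separate problem to write it in terms of monodromy data. Gavrylenko and Lisovyy \cite{GL} solved this problem for generic Fuchsian systems on the sphere. They cut the sphere into pairs of pants, or trinions, and found a Fredholm determinant whose kernel involves only solutions of three-point systems. This determinant was later identified with a Widom constant \cite{CGL}.

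In genus one, free fermion arguments \cite{BDGT1,BDGT2} indicated that the determinant should differ from the tau function by a product of theta functions. Del Monte, Desiraju and Gavrylenko \cite{DDG} proved this for any rank and any number of punctures, and their result underlies the subsequent work \cite{DDG2,DDG3}. Their proof, reviewed in \cite{Des}, is the only one we know of. It introduces a projector $\mathcal P_\Sigma$ built from an elliptic Cauchy kernel, rewrites the determinant through $\mathcal P_\Sigma$, and applies a trace formula from \cite{GL}. One must then differentiate $\mathcal P_\Sigma$ on moving contours and evaluate a list of double contour integrals with poles of order up to three. The evaluation uses expansions of the Lax matrices at the punctures and the heat equation.

In this paper we prove the same theorem by differentiating the three-point kernel itself, whose dependence on the times is elementary. None of the steps just listed is needed, and one summation on one circle gives the derivatives with respect to all the times.

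\subsection*{Overview of the results}

We write $\e(x)=e^{2\pi ix}$. The odd theta function $\theta_1(x)=\theta_1(x|\tau)$ and Dedekind's function $\eta(\tau)$ enter through Jacobi's triple product, in the form
\begin{equation}\label{eq:triple}
\vartheta(x,\tau):=\prod_{l\ge1}\bigl(1-\e(x+l\tau)\bigr)\prod_{l\le0}\bigl(1-\e(-x-l\tau)\bigr)
=i\,e^{-i\pi x-i\pi\tau/6}\,\frac{\theta_1(x)}{\eta(\tau)}.
\end{equation}

The basic example is the nonautonomous Calogero--Moser equation $(2\pi i)^2Q''(\tau)=m^2\wp'(2Q|\tau)$. It describes the isomonodromic deformations \cite{Tak} of the system $\partial_z\cY=\cY L$ with
\begin{equation}\label{eq:LCM}
L=\begin{pmatrix}P&-m\Phi(2Q,z)\\-m\Phi(-2Q,z)&-P\end{pmatrix},\qquad
\Phi(\xi,z)=\frac{\theta_1(z+\xi)\theta_1'(0)}{\theta_1(z)\theta_1(\xi)},\qquad P=2\pi i\frac{dQ}{d\tau}.
\end{equation}
Below the puncture $z=0$, the fundamental solution satisfies
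\begin{equation}
\cY(z+1)=\e(a\sigma_3)\cY(z),\qquad \cY(z+\tau)=M_B\,\cY(z)\,\e(Q\sigma_3),
\end{equation}
where $a$, $M_B$ and the monodromy around $0$ do not depend on $\tau$. The tau function is defined by $2\pi i\,\partial_\tau\log\T_{CM}=\frac12\oint_A\tr L^2\,dz$.

Let $2a\notin\Z$ and $u=\e(-z)$. The three-point solution attached to this problem is
\begin{multline}\label{eq:Yin}
\Yt_{in}(z)=(1-u)^m\,\e(az\sigma_3)\\
\times\begin{pmatrix}
{}_2F_1(m,m-2a;-2a;u)&-\frac{m}{2a}\,{}_2F_1(1+m,m-2a;1-2a;u)\\[2pt]
\frac{mu}{1+2a}\,{}_2F_1(1+m,1+m+2a;2+2a;u)&{}_2F_1(m,1+m+2a;1+2a;u)
\end{pmatrix}.
\end{multline}
As in \cite{DDG}, the solution $\cY$ is normalized so that $\Yt_{in}^{-1}\cY$ is holomorphic and invertible at the puncture. The continuation of $M_B^{-1}\Yt_{in}$ above the puncture is then
\begin{equation}\label{eq:Yout}
\Yt_{out}(z)=\e(\nu\sigma_3)\,\sigma_1\Yt_{in}(-z)\sigma_1
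\end{equation}
for a constant $\nu$. Remark \ref{rmk:hyp} checks this, and shows that the normalization is possible whenever $2m,\,2a\pm m\notin\Z$.

\begin{theorem}[{\cite[Theorem 1]{DDG}}]\label{thm:CM}
For $\rho\in\CC$, and for $z,w$ on an A-cycle $\im z=\mathrm{const}\in(-\im\tau,0)$, let
\begin{equation}\label{eq:K11}
K_{1,1}(z,w)=\begin{pmatrix}
-\e(-\rho)\dfrac{\Yt_{out}(z+\tau)\Yt_{in}(w)^{-1}}{1-\e(w-z-\tau)}&
\dfrac{\Yt_{out}(z+\tau)\Yt_{out}(w+\tau)^{-1}-\e(a(z-w)\sigma_3)}{1-\e(w-z)}\\[12pt]
\dfrac{\e(a(z-w)\sigma_3)-\Yt_{in}(z)\Yt_{in}(w)^{-1}}{1-\e(w-z)}&
\e(\rho)\dfrac{\Yt_{in}(z)\Yt_{out}(w+\tau)^{-1}}{1-\e(w-z+\tau)}
\end{pmatrix}.
\end{equation}
Then
\begin{equation}\label{eq:thm1}
\T_{CM}(\tau)=\Upsilon_{1,1}\,\det[\I-K_{1,1}]\,
\frac{e^{-2\pi i\rho}\,\eta(\tau)^2}{\theta_1(Q-\rho)\,\theta_1(Q+\rho)}\,e^{2\pi i\tau(a^2+\frac16)},
\end{equation}
where $\Upsilon_{1,1}$ depends neither on $\tau$ nor on $\rho$.
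\end{theorem}

The general result of \cite{DDG}, for $GL(N)$ systems with $n$ punctures and arbitrary traces of the residues, is Theorem \ref{thm:GL} below. Besides \eqref{eq:triple}, our proofs quote two textbook facts \cite{GK}. For compact $K$, the operator $\I-K$ is invertible as soon as its range is dense. For a holomorphic family of trace class operators with $\I-K$ invertible, $d\log\det[\I-K]=-\tr[(\I-K)^{-1}dK]$.

Several ingredients have precedents. The Plemelj operators, and the properties that we reprove in Proposition \ref{prop:trinion}, come from \cite{GL,DDG}. Computing a resolvent from the solution of a Riemann--Hilbert problem is the method of \cite{Widom,IIKS}; see also \cite{CGL} and, on Riemann surfaces, \cite{BR}. Tuite and Zuevsky \cite{TZ} relate the resolvent of a sewing operator to the Szeg\H o kernel of the sewn surface, and our multiplier \eqref{eq:G} is the classical Fourier series of that kernel in genus one. Finally, Proposition \ref{prop:sum} is an elementary counterpart of the way the stress tensor is extracted from the fermion two-point function in \cite{BDGT1,BDGT2}.

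\subsection*{Outline of the paper}

Section \ref{sec:one} treats one puncture. We define the Plemelj operators in Section \ref{sec:plemelj}, find the resolvent in Section \ref{sec:res}, and sum its diagonal entries in Section \ref{sec:sum}, which proves Theorem \ref{thm:CM}. Propositions \ref{prop:trinion} and \ref{prop:sum} are proved there for any $N$. In Section \ref{sec:n} we apply them to a chain of $n$ trinions and obtain Theorem \ref{thm:GL}.

\section{The one-punctured torus: a model case}\label{sec:one}

\begin{notation}
Bold letters $\bs\sigma,\bs x,\dots$ denote diagonal $N\times N$ matrices with entries $\sigma_\alpha,x_\beta,\dots$. \emph{Periodic} means invariant under $z\mapsto z+1$. A \emph{circle} is a horizontal circle in $\CC/\Z$, always oriented from left to right, so that $\oint h=\oint h(z)\,dz$ is the constant Fourier coefficient of $h$.
\end{notation}

\subsection{The trinion and its Plemelj operators}\label{sec:plemelj}

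To a circle $\cC$ and an exponent $\bs\sigma$ we attach the Hilbert space $\cH=\e(\bs\sigma z)L^2(\cC,\CC^N)$, with the norm carried over from $L^2$. Let $\mathrm v_1,\dots,\mathrm v_N$ be the standard basis of $\CC^N$. Then $\cH$ has the orthogonal basis of \emph{modes}
\begin{equation}
\e(p_\mu z)\,\mathrm v_\alpha,\qquad \mu=(\alpha,s),\quad s\in\Z,\qquad p_\mu=\sigma_\alpha+s .
\end{equation}
We call $p_\mu$ the frequency of the mode. Let $\Pi$ be the projector on the modes with $s\ge1$, and put $\Pb=\I-\Pi$ and $\varepsilon=\Pi-\Pb$. The same letters are used for periodic functions, where $\bs\sigma=0$. Functions in the range of $\Pi$ continue holomorphically upwards, and those in the range of $\Pb$ downwards.

A trinion is the strip between a lower circle $\cC_{in}$ and an upper circle $\cC_{out}$, with one puncture inside. A \emph{three-point solution} with exponents $\bs\sigma_{in},\bs\sigma_{out}$ is a pair $\Yt_{in},\Yt_{out}$ of fundamental solutions of a Fuchsian system with singularities at the puncture and at $\pm i\infty$, such that
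\begin{equation}\label{eq:3pt}
\begin{aligned}
&\bigl(\e(-\bs\sigma_{in}z)\Yt_{in}\bigr)^{\pm1}&&\text{are power series in $\e(-z)$, convergent below the puncture,}\\
&\bigl(\e(-\bs\sigma_{out}z)\Yt_{out}\bigr)^{\pm1}&&\text{are power series in $\e(z)$, convergent above the puncture.}
\end{aligned}
\end{equation}
Two matrix functions $Y_{in},Y_{out}$, given near the two circles, \emph{match} it if
\begin{equation}\label{eq:match}
Y_{in}=\Yt_{in}\Psi,\qquad Y_{out}=\Yt_{out}\Psi
\end{equation}
for one periodic matrix $\Psi$, holomorphic and invertible on the closed strip, puncture included.

\begin{definition}
The Plemelj operators of the trinion, acting between the spaces $\cH_{in}$ and $\cH_{out}$ of its two circles, are
\begin{equation}\label{eq:abcd}
\begin{aligned}
\sfa&=\Yt_{in}\Pi\Yt_{in}^{-1}-\Pi,&\qquad \sfb&=\Yt_{in}\Pb\Yt_{out}^{-1},\\
\sfc&=\Yt_{out}\Pi\Yt_{in}^{-1},&\sfd&=\Yt_{out}\Pb\Yt_{out}^{-1}-\Pb .
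\end{aligned}
\end{equation}
In $\sfb$ and $\sfc$, the projected function is continued from one circle to the other.
\end{definition}

By the geometric series, $(1-\e(w-z))^{-1}$ is the kernel of $\Pb$ on periodic functions if $\im z<\im w$, and that of $-\Pi$ if $\im z>\im w$. The kernels of \eqref{eq:abcd} are therefore
\begin{equation}\label{eq:kernels}
\begin{aligned}
\sfa(z,w)&=\frac{\e(\bs\sigma_{in}(z-w))-\Yt_{in}(z)\Yt_{in}(w)^{-1}}{1-\e(w-z)},&
\sfb(z,w)&=\frac{\Yt_{in}(z)\Yt_{out}(w)^{-1}}{1-\e(w-z)},\\
\sfc(z,w)&=-\frac{\Yt_{out}(z)\Yt_{in}(w)^{-1}}{1-\e(w-z)},&
\sfd(z,w)&=\frac{\Yt_{out}(z)\Yt_{out}(w)^{-1}-\e(\bs\sigma_{out}(z-w))}{1-\e(w-z)}.
\end{aligned}
\end{equation}
They are holomorphic near the circles, also at $z=w$. Hence their matrix elements between modes do not depend on the heights of the circles. Between normalized modes the matrix elements are $O(e^{-\delta(|s|+|s'|)})$ for some $\delta>0$, so the operators are of trace class.

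\begin{proposition}\label{prop:trinion}
\emph{(i)} $\sfa=\Pb\sfa\Pi$, $\ \sfb=\Pb\sfb\Pb$, $\ \sfc=\Pi\sfc\Pi$, $\ \sfd=\Pi\sfd\Pb$.

\emph{(ii)} Assume \eqref{eq:match}, and let $\phi$ be a periodic vector function, holomorphic on the closed strip. Then $F_{in}=Y_{in}\phi$ and $F_{out}=Y_{out}\phi$ satisfy
\begin{equation}\label{eq:reproduce}
\sfa F_{in}+\sfb F_{out}=\Pb F_{in},\qquad \sfc F_{in}+\sfd F_{out}=\Pi F_{out}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:3pt}, $\Pi\Yt_{in}^{\pm1}\Pb=0$ and $\Pb\Yt_{out}^{\pm1}\Pi=0$. This gives (i), where for the left projectors we write $\sfa=\Pb-\Yt_{in}\Pb\Yt_{in}^{-1}$ and $\sfd=\Pi-\Yt_{out}\Pi\Yt_{out}^{-1}$. For (ii),
\[
\sfa F_{in}+\sfb F_{out}=\Yt_{in}(\Pi+\Pb)\Psi\phi-\Pi F_{in}=\Pb F_{in},
\]
and in the same way $\sfc F_{in}+\sfd F_{out}=\Yt_{out}\Psi\phi-\Pb F_{out}=\Pi F_{out}$.
\end{proof}

\subsection{Constructing the resolvent}\label{sec:res}

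For the system \eqref{eq:LCM}, let $\cC_{in}$ be the circle of Theorem \ref{thm:CM} and $\cC_{out}=\cC_{in}+\tau$, both with exponent $a\sigma_3$. The functions $Y_{in}=\cY$ and $Y_{out}=M_B^{-1}\cY$ match \eqref{eq:Yin}, \eqref{eq:Yout}. With the shift $\nabla g(z)=\e(\rho)g(z-\tau)$, which commutes with $\Pi$, the B-cycle monodromy reads
\begin{equation}\label{eq:twist}
\nabla^{-1}Y_{out}=Y_{in}\,\e(\bs x),\qquad \bs x=Q\sigma_3-\rho .
\end{equation}
The four blocks of \eqref{eq:K11} are $\nabla^{-1}\sfc$, $\nabla^{-1}\sfd\nabla$, $\sfa$ and $\sfb\nabla$. By Proposition \ref{prop:trinion}(i), $K_{1,1}$ preserves the subspace $\Pi\cH_{in}\oplus\Pb\cH_{in}\cong\cH_{in}$ of $\cH_{in}\oplus\cH_{in}$ and vanishes on its orthogonal complement. Thus $\det[\I-K_{1,1}]=\det[\I-K]$, where
\begin{equation}\label{eq:K}
K=\sfa+\sfb\nabla+\nabla^{-1}\sfc+\nabla^{-1}\sfd\nabla\qquad\text{on }\cH_{in}.
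\end{equation}

We assume from now on that $x_\beta\notin\Z+\tau\Z$ for all $\beta$, which says that the denominator of \eqref{eq:thm1} is not zero. Let $\sfG$ be the operator on periodic functions that multiplies $\e(lz)\,\mathrm v_\beta$ by
\begin{equation}\label{eq:G}
\gamma_l(x_\beta)=\frac{1}{1-\e(x_\beta+l\tau)} .
\end{equation}
This factor is bounded as $l\to+\infty$ and is $O(|\e(-l\tau)|)$ as $l\to-\infty$. Consequently, if $h$ is periodic and holomorphic near a circle $\cC$, then $\phi=\sfG h$ is holomorphic on the closed strip between $\cC$ and $\cC+\tau$, and
\begin{equation}\label{eq:difference}
\phi(z)-\e(\bs x)\phi(z+\tau)=h(z),\qquad z\in\cC .
\end{equation}

\begin{proposition}\label{prop:res}
The operator $\I-K$ is invertible, and
\begin{equation}\label{eq:R}
R:=K(\I-K)^{-1}\varepsilon=Y_{in}\,\sfG\,Y_{in}^{-1}-\Pi .
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ be a mode, and put $\phi=\sfG Y_{in}^{-1}g$, $F_{in}=Y_{in}\phi$, $F_{out}=Y_{out}\phi$. By \eqref{eq:twist} and \eqref{eq:difference}, $F_{in}-\nabla^{-1}F_{out}=g$. Set
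\[
f=F_{in}-\Pb g=\nabla^{-1}F_{out}+\Pi g .
\]
Then $\Pi f=\Pi F_{in}$ and $\Pb\nabla f=\Pb F_{out}$, so the two parts of Proposition \ref{prop:trinion} give
\[
Kf=(\sfa F_{in}+\sfb F_{out})+\nabla^{-1}(\sfc F_{in}+\sfd F_{out})=\Pb F_{in}+\Pi\nabla^{-1}F_{out}=F_{in}-\Pi g .
\]
Hence $(\I-K)f=\varepsilon g$. The range of $\I-K$ thus contains every mode, so $\I-K$ is invertible. Finally $Rg=Kf=F_{in}-\Pi g$, which is \eqref{eq:R}.
\end{proof}

\subsection{Summing over the modes: Proof of Theorem \ref{thm:CM}}\label{sec:sum}

Suppose that a holomorphic family of operators has exponentially decaying entries of the form $K_{\mu\mu'}=\e(A_\mu)\,\kappa_{\mu\mu'}\,\e(B_{\mu'})$, with $\kappa$ constant and $dA_\mu,dB_\mu=O(1+|s|)$. Then $dK=2\pi i(dA\,K+K\,dB)$, where $dA,dB$ are diagonal and both terms are of trace class. With $R=K(\I-K)^{-1}\varepsilon$, and $\varepsilon_\mu=\pm1$ the eigenvalues of $\varepsilon$, it follows that
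\begin{equation}\label{eq:jacobi}
d\log\det[\I-K]=-2\pi i\sum_\mu R_{\mu\mu}\,\varepsilon_\mu\,d(A_\mu+B_\mu).
\end{equation}
In our applications $\varepsilon_\mu(A_\mu+B_\mu)$ is an affine function of the frequency, so we need just two sums:
\begin{equation}\label{eq:EJ}
\cJ=-2\pi i\sum_\mu R_{\mu\mu},\qquad \cE=-2\pi i\sum_\mu p_\mu R_{\mu\mu}.
\end{equation}

\begin{proposition}\label{prop:sum}
Let $Y$ be an $N\times N$ matrix, holomorphic and invertible near a circle, with $Y(z+1)=\e(\bs\sigma)Y(z)$. Put $L=Y^{-1}\partial_zY$ and suppose that $\oint\tr L=2\pi i\tr\bs\sigma$. Let $D(\bs x,\tau)=\prod_\beta\vartheta(x_\beta,\tau)$. Then the sums \eqref{eq:EJ} for $R=Y\sfG Y^{-1}-\Pi$ are
\begin{align}
\cJ&=\sum_\beta\frac{\partial\log D}{\partial x_\beta},\label{eq:J}\\
\cE&=\frac1{4\pi i}\oint\tr L^2-i\pi\tr\bs\sigma^2+\frac{\partial\log D}{\partial\tau}+\sum_\beta\frac{\partial\log D}{\partial x_\beta}\,\frac1{2\pi i}\oint L_{\beta\beta},\label{eq:E}
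\end{align}
where $\bs x$ and $\tau$ are independent variables in the partial derivatives.
\end{proposition}

\begin{proof}
Expand
\[
Y_{\alpha\beta}=\sum_{r\in\Z}y_{\alpha\beta r}\,\e\bigl((\sigma_\alpha+r)z\bigr),\qquad
(Y^{-1})_{\beta\alpha}=\sum_{r\in\Z}\check y_{\alpha\beta r}\,\e\bigl(-(\sigma_\alpha+r)z\bigr).
\]
The weights $w_{\alpha\beta r}=y_{\alpha\beta r}\,\check y_{\alpha\beta r}$ decay exponentially in $|r|$. The constant Fourier coefficients of $YY^{-1}=\I$, and of $Y^{-1}\partial_z^jY=\I,\ L,\ L^2+\partial_zL$ for $j=0,1,2$, give
\begin{equation}\label{eq:moments}
\sum_{\beta,r}w_{\alpha\beta r}=1,\qquad
\sum_{\alpha,r}w_{\alpha\beta r}\,(\sigma_\alpha+r)^j=\frac1{(2\pi i)^j}\oint(L^j)_{\beta\beta},\quad j=0,1,2 .
\end{equation}
In particular, the hypothesis on $\tr L$ says that $\sum_{\alpha,\beta,r}r\,w_{\alpha\beta r}=0$.

Let $\chi_s=1$ for $s\ge1$ and $\chi_s=0$ otherwise. Applying $Y^{-1}$, $\sfG$ and $Y$ in turn to the mode $\mu=(\alpha,s)$, and using the first identity in \eqref{eq:moments}, we find
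\begin{equation}\label{eq:Rdiag}
R_{\mu\mu}=\sum_{\beta,r}w_{\alpha\beta r}\bigl(\gamma_{s-r}(x_\beta)-\chi_s\bigr).
\end{equation}
Split $\gamma_{s-r}-\chi_s=(\gamma_{s-r}-\chi_{s-r})+(\chi_{s-r}-\chi_s)$. The first bracket decays exponentially in $l=s-r$. It is summed by the logarithmic derivative of the product \eqref{eq:triple},
\[
d\log\vartheta(x,\tau)=-2\pi i\sum_{l\in\Z}\bigl(\gamma_l(x)-\chi_l\bigr)(dx+l\,d\tau).
\]
The second bracket is nonzero for $|r|$ consecutive values of $s$. For either sign of $r$,
\[
\sum_s(\chi_{s-r}-\chi_s)=-r,\qquad \sum_s s\,(\chi_{s-r}-\chi_s)=-\tfrac12r(r+1).
\]
Together these give, for any number $\sigma$,
\begin{align*}
-2\pi i\sum_s\bigl(\gamma_{s-r}(x)-\chi_s\bigr)&=\partial_x\log\vartheta+2\pi i\,r,\\
-2\pi i\sum_s(\sigma+s)\bigl(\gamma_{s-r}(x)-\chi_s\bigr)&=\bigl(\partial_\tau+(\sigma+r)\partial_x\bigr)\log\vartheta+i\pi\bigl((\sigma+r)^2-\sigma^2+r\bigr).
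\end{align*}
Put $\sigma=\sigma_\alpha$ and $x=x_\beta$, multiply by $w_{\alpha\beta r}$, and sum over $\alpha,\beta,r$. The sums of absolute values on the left are $O(1+r^2)$, so the order of summation is immaterial. The left sides become $\cJ$ and $\cE$ by \eqref{eq:Rdiag}. The right sides become \eqref{eq:J} and \eqref{eq:E} by \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Vary $\tau$ and $\rho$, keeping $\cC_{in}$ fixed. The matrix elements of $\sfa,\sfb,\sfc,\sfd$ are constant, while $\nabla$ multiplies the mode $\mu$ by $\e(\rho-\tau p_\mu)$. In \eqref{eq:K}, $\nabla^{-1}$ rescales the rows with $s\ge1$ and $\nabla$ the columns with $s\le0$. So \eqref{eq:jacobi} applies with $\varepsilon_\mu(A_\mu+B_\mu)=\tau p_\mu-\rho$, and gives
\[
d\log\det[\I-K]=\cE\,d\tau-\cJ\,d\rho .
\]
By Proposition \ref{prop:res} and $\tr L=0$, we may use Proposition \ref{prop:sum} with $Y=Y_{in}$. The relation $P=2\pi i\,dQ/d\tau$ says that $dx_\beta=\frac{d\tau}{2\pi i}\oint L_{\beta\beta}-d\rho$, so the terms containing $D$ form a total differential:
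\[
d\log\det[\I-K]=d\log\T_{CM}-2\pi ia^2\,d\tau+d\log D .
\]
By \eqref{eq:triple}, $D=e^{2\pi i\rho-i\pi\tau/3}\,\theta_1(Q-\rho)\theta_1(Q+\rho)/\eta^2$, and \eqref{eq:thm1} follows.
\end{proof}

\begin{remark}\label{rmk:hyp}
We check the statements made about \eqref{eq:Yin} and \eqref{eq:Yout}. Comparing power series coefficients shows that $\Yt_{in}$ solves
\[
\partial_z\Yt=\Yt L_{3pt},\qquad L_{3pt}(z)=2\pi i\begin{pmatrix}a&-\frac{m}{1-u}\\[2pt]-\frac{mu}{1-u}&-a\end{pmatrix}=-\sigma_1L_{3pt}(-z)\sigma_1 .
\]
Hence so does $\sigma_1\Yt_{in}(-z)\sigma_1$, and both solutions have determinant $1$. On the trinion, the monodromies of $\cY$ and of $\Yt_{in}$ lie in $SL(2)$ and have the same boundary traces $2\cos2\pi a$, $2\cos2\pi m$, $2\cos 2\pi a$. If $2m,\,2a\pm m\notin\Z$, these two representations are irreducible, and an irreducible representation of this kind is determined up to conjugation by the three traces \cite{Gol}. After multiplying $\cY$ on the left by a constant, the monodromies coincide. Since $2m\notin\Z$, both solutions equal $Cz^{m\sigma_3}$ times a holomorphic invertible matrix near $0$, with a common $C$. This is the required normalization.

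Whenever the normalization holds, $M_B^{-1}\Yt_{in}$ has determinant $1$ and monodromy $\e(a\sigma_3)$ along $\cC_{out}$. As $2a\notin\Z$, it must be of the form \eqref{eq:Yout}.
\end{remark}

\section{Extension to $GL(N)$ and $n$ punctures}\label{sec:n}

We take the setting of \cite[Section 3]{DDG}, which uses the Lax matrix of \cite{LOZ}. The system is $\partial_z\cY=\cY L$ with
\begin{equation}\label{eq:L}
L_{\beta\beta}=P_\beta+\sum_{k=1}^n\bigl(S^{(k)}_{\beta\beta}+\Lambda_k\bigr)\frac{\theta_1'(z-z_k)}{\theta_1(z-z_k)},\qquad
L_{\alpha\beta}=\sum_{k=1}^nS^{(k)}_{\alpha\beta}\,\Phi(Q_\alpha-Q_\beta,z-z_k)\quad(\alpha\ne\beta),
\end{equation}
where $\tr\bs Q=\tr\bs P=\tr S^{(k)}=0$ and $\sum_kS^{(k)}_{\beta\beta}=0$. The constants $\Lambda_k$ are arbitrary, and we put $\Lambda=\sum_{k=1}^n\Lambda_k$. The B-cycle monodromy is defined by
\begin{equation}\label{eq:MB}
\cY(z+\tau)=M_B\;\e\Bigl(-\sum_k\bigl(z-z_k+\tfrac{\tau+1}2\bigr)\Lambda_k\Bigr)\,\cY(z)\,\e(\bs Q).
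\end{equation}
The solution $\cY$ depends holomorphically on the times $\tau,z_1,\dots,z_n$, with constant monodromy data. The tau function is defined by
\begin{equation}\label{eq:TH}
2\pi i\,\partial_\tau\log\T_H=\frac12\oint_A\tr L^2,\qquad \partial_{z_k}\log\T_H=\frac12\res_{z_k}\tr L^2 .
\end{equation}

The torus is cut into trinions by circles $\cC_1=A,\ \cC_2,\dots,\cC_{n+1}=\cC_1+\tau$, listed from bottom to top, with $z_k$ between $\cC_k$ and $\cC_{k+1}$. We write $\oint_k$ for the integral over $\cC_k$. Near $\cC_k$ let $Y_k=U_k^{-1}\cY$, where the constant matrices $U_k$, with $U_1=\I$ and $U_{n+1}=M_B$, diagonalize the monodromy:
\begin{equation}\label{eq:sigma}
Y_k(z+1)=\e(\bs\sigma_k)Y_k(z),\qquad \bs\sigma_k=\bs a_k+\frac\Lambda2-\sum_{j=1}^{k-1}\Lambda_j,\qquad \tr\bs a_k=0,\quad \bs a_{n+1}=\bs a_1 .
\end{equation}
Each trinion carries a time-independent three-point solution, with exponents $\bs\sigma_k,\bs\sigma_{k+1}$ and puncture at $0$, whose translate is matched by $Y_k,Y_{k+1}$ as in \eqref{eq:match}:
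\begin{equation}\label{eq:matchk}
Y_k(z)=\Yt^{[k]}_{in}(z-z_k)\Psi_k(z),\qquad Y_{k+1}(z)=\Yt^{[k]}_{out}(z-z_k)\Psi_k(z).
\end{equation}
The existence of these data is our only genericity assumption on the monodromy. It is also made in \cite{DDG}, where it is needed to define the kernel.

We record three elementary facts. First, $\oint_k\partial_z\log\theta_1(z-z_j)$ equals $i\pi$ for $j\ge k$ and $-i\pi$ for $j<k$, as one sees from \eqref{eq:triple}. Therefore
\begin{equation}\label{eq:trL}
\oint_k\tr L=2\pi i\tr\bs\sigma_k,\qquad k=1,\dots,n+1 .
\end{equation}
Second, we have $L(z+\tau)=\e(-\bs Q)L(z)\e(\bs Q)-2\pi i\Lambda$ and $\oint_1\tr L=i\pi N\Lambda$. With \eqref{eq:sigma}, this gives
\begin{equation}\label{eq:ends}
\oint_{n+1}\tr L^2=\oint_1\tr L^2,\qquad \tr\bs\sigma_{n+1}^2=\tr\bs\sigma_1^2 .
\end{equation}
Third, put
\begin{equation}\label{eq:nabla}
\nabla g(z)=\e\bigl(\rho-(z-\tau)\Lambda\bigr)\,g(z-\tau),\qquad
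\widetilde\rho=\rho-\sum_k\Lambda_k\bigl(z_k-\tfrac{\tau+1}2\bigr),\qquad \bs x=\bs Q-\widetilde\rho .
\end{equation}
Then \eqref{eq:MB} takes the same form as \eqref{eq:twist}:
\begin{equation}\label{eq:twistn}
\nabla^{-1}Y_{n+1}(z)=\e(\Lambda z-\rho)\,Y_{n+1}(z+\tau)=Y_1(z)\,\e(\bs x).
\end{equation}
As before, we assume that $x_\beta\notin\Z+\tau\Z$.

\subsection{The block operator and its resolvent}

Let $\cH_k$ be the space attached to $\cC_k$ and $\bs\sigma_k$, and let $\sfa^{[k]},\dots,\sfd^{[k]}$ be the operators \eqref{eq:abcd} of $\Yt^{[k]}(z-z_k)$. We extend the labels to all $k\in\Z$ by
\[
\cC_{k+n}=\cC_k+\tau,\qquad \bs\sigma_{k+n}=\bs\sigma_k-\Lambda,\qquad Y_{k+n}=(\nabla Y_k)\,\e(\bs x),\qquad \sfa^{[k+n]}=\nabla\sfa^{[k]}\nabla^{-1},
\]
and likewise for $\sfb,\sfc,\sfd$. The shift $\nabla$ sends the mode $(\alpha,s)$ of $\cH_k$, of frequency $p$, to $\e(\rho-\tau(p-\Lambda))$ times the mode $(\alpha,s)$ of $\cH_{k+n}$, of frequency $p-\Lambda$. It thus commutes with $\Pi$, and Proposition \ref{prop:trinion} holds for every $k$.

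\begin{definition}
Identify $\cH_1\oplus\dots\oplus\cH_n$ with the space of sequences $f_k\in\cH_k$ such that $f_{k+n}=\nabla f_k$. The operator $K=K_{1,n}$ is
\begin{equation}\label{eq:Kn}
(Kf)_k=\sfa^{[k]}f_k+\sfb^{[k]}f_{k+1}+\sfc^{[k-1]}f_{k-1}+\sfd^{[k-1]}f_k .
\end{equation}
\end{definition}

In the components $f^{[k]}_{in,-}=\Pi f_k$ and $f^{[k]}_{out,+}=\Pb f_{k+1}$, this is the cyclic block matrix of \cite[Section 3.1]{DDG}. For $n=1$ it is \eqref{eq:K}.

\begin{proposition}\label{prop:resn}
The operator $\I-K$ is invertible. For every $k$, the diagonal block of $R=K(\I-K)^{-1}\varepsilon$ on $\cH_k$ is $R_k=Y_k\,\sfG\,Y_k^{-1}-\Pi$.
\end{proposition}

\begin{proof}
We repeat the proof of Proposition \ref{prop:res}, with the torus cut along $\cC_k$. For a mode $g$ of $\cH_k$, put $\phi=\sfG Y_k^{-1}g$ and $F_j=Y_j\phi$ for $k\le j\le k+n$. By \eqref{eq:difference}, $F_k-\nabla^{-1}F_{k+n}=g$. Define $f$ by
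\[
f_k=F_k-\Pb g=\nabla^{-1}F_{k+n}+\Pi g,\qquad f_j=F_j\quad(k<j<k+n).
\]
For $k\le j<k+n$ we have $\Pi f_j=\Pi F_j$ and $\Pb f_{j+1}=\Pb F_{j+1}$. Proposition \ref{prop:trinion} then gives $\Pb(Kf)_j=\Pb F_j$ and $\Pi(Kf)_{j+1}=\Pi F_{j+1}$. Hence $(Kf)_j=f_j$ for $k<j<k+n$, and $(Kf)_k=F_k-\Pi g$. So $(\I-K)f=\varepsilon g$, and both claims follow as before.
\end{proof}

\subsection{Recovering the Hamiltonians}

\begin{theorem}[{\cite[Theorem 2]{DDG}}]\label{thm:GL}
The tau function \eqref{eq:TH} and the operator \eqref{eq:Kn} satisfy
\begin{equation}\label{eq:thm2}
\T_H=\Upsilon_{1,n}\,\det[\I-K_{1,n}]\;e^{i\pi\tau\tr(\bs\sigma_1^2+\frac{\I}{6})}\,e^{-i\pi N\widetilde\rho}\,
\prod_{\beta=1}^N\frac{\eta(\tau)}{\theta_1(Q_\beta-\widetilde\rho)}\,
\prod_{k=1}^ne^{-i\pi z_k(\tr\bs\sigma_{k+1}^2-\tr\bs\sigma_k^2)},
\end{equation}
where $\Upsilon_{1,n}$ is independent of $\tau,z_1,\dots,z_n$ and $\rho$.
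\end{theorem}

\begin{proof}
Let $d$ be the differential in the times and $\rho$, with $\cC_1,\dots,\cC_n$ kept fixed. Put
\[
t_1=z_1,\qquad t_k=z_k-z_{k-1}\quad(2\le k\le n),\qquad t_{n+1}=\tau-z_n,
\]
so that $\sum_kt_k=\tau$. For a periodic meromorphic function $h$ with poles only at the punctures, the residue theorem gives
\begin{equation}\label{eq:abel}
\sum_{k=1}^{n+1}\frac{dt_k}{2\pi i}\oint_kh=\frac{d\tau}{2\pi i}\oint_{n+1}h+\sum_{k=1}^ndz_k\res_{z_k}h .
\end{equation}
In particular, by \eqref{eq:TH} and \eqref{eq:ends},
\begin{equation}\label{eq:dT}
d\log\T_H=\sum_{k=1}^{n+1}\frac{dt_k}{4\pi i}\oint_k\tr L^2 .
\end{equation}

Next we find the analogue of the relation $P=2\pi i\,dQ/d\tau$. Let $M=\cY^{-1}d\cY$. By \eqref{eq:matchk}, the matrix $M+L\,dz_k=\Psi_k^{-1}(d+dz_k\,\partial_z)\Psi_k$ is periodic and holomorphic on the $k$-th strip. Hence $\oint_{n+1}M-\oint_1M=2\pi i\sum_kdz_k\res_{z_k}L$. The logarithmic derivative of \eqref{eq:twistn} is
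\[
M(z+\tau)+L(z+\tau)\,d\tau-2\pi i\,d\rho=\e(-\bs x)M(z)\e(\bs x)+2\pi i\,d\bs x .
\]
We integrate its diagonal entries over $\cC_1$ and use \eqref{eq:abel}, obtaining
\begin{equation}\label{eq:dx}
dx_\beta=\sum_{k=1}^{n+1}\frac{dt_k}{2\pi i}\oint_kL_{\beta\beta}-d\rho .
\end{equation}

We turn to the determinant. For $1\le k\le n$, the kernels of the $k$-th trinion are fixed functions of $z-z_k$ and $w-z_k$. Their matrix elements from frequency $p'$ to frequency $p$ are therefore constants times $\e(z_k(p'-p))$. Let $\mu$ be a mode of $\cH_k$. By Proposition \ref{prop:trinion}(i), if $s\ge1$ then the row $\mu$ of $K$ comes from trinion $k-1$ and the column $\mu$ from trinion $k$; if $s\le0$, the roles are exchanged. Since trinion $0$ is trinion $n$ conjugated by $\nabla$, formula \eqref{eq:jacobi} applies with
\[
\varepsilon_\mu(A_\mu+B_\mu)=\begin{cases}p_\mu t_k,&2\le k\le n,\\ p_\mu t_1+(p_\mu-\Lambda)\,t_{n+1}-\rho,&k=1.\end{cases}
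\]
Let $\cJ_k,\cE_k$ be the sums \eqref{eq:EJ} for $R_k$. The block $R_{n+1}=\nabla R_1\nabla^{-1}$ has the same diagonal entries as $R_1$, and its frequencies are $p_\mu-\Lambda$. Hence
\[
d\log\det[\I-K]=\sum_{k=1}^{n+1}\cE_k\,dt_k-\cJ_1\,d\rho .
\]
By Proposition \ref{prop:resn} and \eqref{eq:trL}, each of these sums is given by Proposition \ref{prop:sum}. The terms with $\tr L^2$ add up to \eqref{eq:dT}, and by \eqref{eq:dx} the terms with $D$ add up to $d\log D$:
\begin{equation}\label{eq:final}
d\log\det[\I-K]=d\log\T_H+d\log D-i\pi\sum_{k=1}^{n+1}\tr\bs\sigma_k^2\,dt_k .
\end{equation}
It remains to integrate \eqref{eq:final} and to substitute, from \eqref{eq:triple} and \eqref{eq:ends},
\[
D=i^Ne^{i\pi N\widetilde\rho-i\pi N\tau/6}\prod_{\beta=1}^N\frac{\theta_1(Q_\beta-\widetilde\rho)}{\eta(\tau)},\qquad
\sum_{k=1}^{n+1}t_k\tr\bs\sigma_k^2=\tau\tr\bs\sigma_1^2-\sum_{k=1}^nz_k\bigl(\tr\bs\sigma_{k+1}^2-\tr\bs\sigma_k^2\bigr).
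\]
This gives \eqref{eq:thm2}.
\end{proof}

\begin{remark}
The following points matter when comparing our formulas with the arXiv text of \cite{DDG}.
\begin{enumerate}
\item In the numerators of $\sfa$ and $\sfd$, that paper writes $\I$ and treats the resulting term as a Fourier projector. On quasi-periodic functions the kernel of this projector contains the factor $\e(\bs\sigma(z-w))$, which we have written out.
\item The diagonal blocks of \eqref{eq:K11} are those of \cite[Proposition 1]{DDG}, which are the ones used in the proof there. The display in the statement of its Theorem 1 has different denominators. Our $\nu$ is $\nu+\delta\nu$ in that paper.
\item The exponents \eqref{eq:sigma} are those defined at the start of \cite[Section 3]{DDG}, with the value $\Lambda_0=-\Lambda/2$ used in the proof of its Theorem 2. The argument $z-z_k$ in \eqref{eq:matchk} is made explicit in \cite{DDG2}.
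\end{enumerate}
\end{remark}

\section{Discussion and outlook}

Since $\rho$ was varied together with the times, the proof fixes the whole dependence of the determinant on $\rho$. Once their denominators are cleared, \eqref{eq:thm1} and \eqref{eq:thm2} hold for every $\rho\in\CC$ by continuity. In particular, the determinant vanishes exactly when $\widetilde\rho\equiv Q_\beta$ modulo $\Z+\tau\Z$ for some $\beta$. We have not revisited the expansion over charged partitions in \cite[Section 4]{DDG}, which starts from the same determinant.

The three-point solutions entered only through \eqref{eq:3pt} and \eqref{eq:matchk}, and their behaviour at the punctures was never examined. Genus one entered through \eqref{eq:difference}: the gluing map is a translation, so it is diagonal in the Fourier basis. In higher genus the plumbing parameters should still act by rescaling modes, but there is no multiplier as simple as \eqref{eq:G}. We leave open whether Proposition \ref{prop:sum} has an equally elementary analogue there.

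\end{document}
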